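\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{case}{Case}
\newcommand{\startingcases}{\setcounter{case}{0}}

\newcommand{\F}{\mathcal{F}}
\newcommand{\dspine}{\overset{d}{-}}

\title{A short proof of the forbidden minor theorem\\ for Feynman 5-split graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Black, Crump, DeVos and Yeats found all forbidden minors for Feynman 5-split graphs, a class in which no choice of five edges obstructs parametric Feynman integration. Their list consists of five 3-connected graphs and 34 graphs with protected edges. We give a shorter, self-contained proof of this theorem. The main step shows that a minimal counterexample, or its dual, becomes a path when the ends of one of the five edges are deleted. A forbidden minor is then read off from the positions of the other four edges along this path.
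\end{abstract}

\tableofcontents

\section{Introduction}

Every minor closed class of graphs has finitely many forbidden minors \cite{RS}, but a proof that a given list is complete is often a long case analysis. This paper shortens one such proof.

The class comes from quantum field theory. Brown's algorithm \cite{Brown} integrates a Feynman period one edge variable at a time, and it can proceed as long as the denominators factor. They always factor during the first four steps. The fifth denominator factors when one of thirty determinants attached to the first five edges vanishes. A graph is \emph{Feynman 5-split}, or simply \emph{split}, if this happens for every set of five edges. Section \ref{sec:split} gives a definition in terms of spanning trees.

\medskip

For 3-connected graphs, splitting is a width property. A \emph{separation} of a graph is a partition $(A,B)$ of its edges. The vertices incident with both parts are the \emph{boundary vertices} of $A$ and of $B$, and their number is the \emph{order} of the separation. A graph has \emph{width} at most $k$ if its edges can be ordered so that every initial segment has at most $k$ boundary vertices \cite{Brown,Thilikos}.

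A \emph{claw} on three vertices consists of a further vertex joined to all three. Take a 6-cycle $x_1a_3x_2a_1x_3a_2$, add a triangle or a claw on the $x_i$, and add a triangle or a claw on the $a_i$. Two triangles give the octahedron $O$, two claws give the cube $C$, and one of each gives a self-dual graph $H$. Put $\F_0=\{K_5,K_{3,3},O,C,H\}$.

\begin{theorem}[\cite{Crump,BCDY}]\label{thm:width}
For a simple 3-connected graph, the following are equivalent: it has width at most $3$; it splits; it has no minor in $\F_0$.
\end{theorem}

The general case is stated for \emph{enhanced graphs}, in which an edge may be protected against deletion or contraction. A protected edge stands for a subgraph with two or three edges, and substituting these subgraphs gives an ordinary graph, called an \emph{expansion}. These notions are defined in Section \ref{sec:enh}, and a family $\F\supset\F_0$ of 39 enhanced graphs is defined in Section \ref{sec:list}. Our purpose is to reprove the main theorem of Black, Crump, DeVos and Yeats.

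\begin{theorem}[\cite{BCDY}]\label{thm:main}
The minor-minimal non-split enhanced graphs are exactly the members of $\F$. The minor-minimal non-split graphs are exactly their expansions.
\end{theorem}

Crump \cite{Crump} settled the 3-connected case, and \cite{BCDY} contains the only proof of Theorem \ref{thm:main} known to us. For related work on width three and on reducibility, see \cite{HOS,Panzer,MY}. We take several ideas from \cite{BCDY}: enhanced graphs, the use of matroid intersection, the outline of the proof of the width theorem, the splitting tests for wheels and $K_5^-$, double fans, and the plan of cutting a width 3 ordering at the third of the five edges. Whatever we need of these is proved below. The list $\F$ is drawn in \cite{BCDY}. Here it is given by a rule and a table, and nothing depends on the drawings.

The simplification lies in what happens after the cut. In \cite{BCDY} the two halves are classified as triangles, double fans in various positions, or ladders, and the combinations are treated in turn. We instead allow the cut to move to another of the five edges, possibly in the dual graph. A short argument (Proposition \ref{prop:find}) then shows that the \emph{whole} graph may be taken to be a single double fan. What remains is a question about words (Proposition \ref{prop:read}). Beyond elementary facts about plane graphs, we use only the theorems of Menger and Wagner, matroid intersection, and Brown's spanning tree formula.

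\section{3-connected plane graphs of width three}\label{sec:width}

In this section $G$ is a simple 3-connected plane graph with edge set $E$. We use the following standard facts \cite{MT}. The dual $G^*$ is simple and 3-connected. Every face is bounded by a cycle, and two faces with two common vertices share an edge joining them. No separation of order at most two has two or more edges in each part.

We identify a set $X$ of edges with the subgraph it forms. We write $X+g$ and $X\setminus g$ for adding and removing an edge, and $X-\{x,y\}$ for deleting vertices.

\begin{definition}
A \emph{side} is a set $X\subseteq E$, with $|X|\ge2$ and $|E\setminus X|\ge 2$, that consists of the edges in a disc whose boundary meets $G$ in exactly three vertices. These are the \emph{terminals} of $X$, and its other vertices are \emph{interior}. When $|X|\ge3$, a \emph{chord} of $X$ is an edge of $X$ joining two terminals, and a \emph{leg} at a terminal $z$ is an edge that is the only edge of $X$ at $z$.
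\end{definition}

The boundary of the disc passes through three distinct faces, one between each pair of terminals. So $X$ is also a side of $G^*$, with these faces as terminals. A chord $xy$ lies on the face between $x$ and $y$, since otherwise $\{x,y\}$ would give a forbidden separation. For the same reason the second end of a leg is interior. It follows that $X\setminus g$ is a side exactly when $g$ is a chord or a leg of $X$, and that duality exchanges chords and legs. If the terminals are $x,y,z$, then a chord $xy$ and a leg at $z$ are \emph{opposite}. Opposite edges remain opposite in $G^*$.

A side \emph{reduces to} a graph if it has that graph as a minor in which the three terminals are kept distinct.

\begin{lemma}\label{lem:side}
Let $X$ be a side with terminals $x,y,z$.
\begin{enumerate}
\item If $X$ has interior vertices, then they induce a connected graph, which is adjacent to all three terminals. In particular $X$ reduces to a claw on $x,y,z$.
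\item If $X$ contains a cycle $Z$, then it reduces to a triangle in which each vertex either is a terminal on $Z$ or is joined by an edge to its own terminal off $Z$. No chord outside $Z$ is used.
\item If $X-\{x,y\}$ has no cycle, then it is a path starting at $z$. If this path has an edge, then its last vertex is adjacent to both $x$ and $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We can draw a claw on $x,y,z$ outside the disc, so $X$ together with such a claw has no $K_{3,3}$ minor. By 3-connectivity each component of the interior is adjacent to all three terminals, so there is only one. This proves (1). For (2), Menger's theorem gives three disjoint paths from the terminals to $Z$, and they lie in $X$. In (3), the graph $X-\{x,y\}$ is a tree because $G-\{x,y\}$ is connected. Each leaf other than $z$ is adjacent to $x$ and $y$. Two such leaves and the centre of the outside claw would each be adjacent to $x$, to $y$ and to the rest of the tree, which gives $K_{3,3}$.
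\end{proof}

\begin{lemma}\label{lem:order}
If $G$ has no minor in $\{O,C,H\}$, then $E$ can be ordered so that every initial segment with at least $2$ and at most $|E|-2$ edges is a side.
\end{lemma}

\begin{proof}
Call a side \emph{peelable} if repeated removal of chords and legs brings it down to two edges. We need two complementary peelable sides. By Euler's formula $G$ has a triangular face or a vertex of degree three, and its three edges form a peelable side. If the complement is peelable we are done. Otherwise choose a smallest non-peelable side $B$ whose complement $A$ has at least three edges, and let $x_1,x_2,x_3$ be its terminals. By minimality, $B$ has no chord and no leg.

The three faces around $B$ meet it in three paths, each joining two terminals. Each path has length at least two and avoids the third terminal, as otherwise $B$ would have a chord. Two of the paths share no interior vertex, as otherwise their faces would share an edge, which would be a leg. So $B$ is bounded by a cycle $x_1A_3x_2A_1x_3A_2$, where the $A_i$ are nonempty paths in the connected interior $I$ of $B$. When we contract $A_i$, we call the resulting vertex $a_i$.

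Suppose that no $A_i$ separates the other two in $I$. After contracting, each pair of the $a_i$ is joined in $I$ by a path avoiding the third. If two of these paths use the same component of $I-\{a_1,a_2,a_3\}$, we obtain a claw on the $a_i$. If not, we obtain a triangle. The side $A$ supplies a claw or a triangle on the $x_i$. So $G$ has $O$, $C$ or $H$ as a minor, a contradiction.

We may therefore assume that $A_1$ separates $A_2$ from $A_3$ in $I$. As $I$ is connected, $B$ reduces to the 6-cycle together with the edges $a_1a_2$ and $a_1a_3$. If $A-x_1$ had a cycle, Lemma \ref{lem:side}(2) would add a triangle $x_2x_3w$ and an edge $wx_1$. The result is $H$, with triangle $a_1x_2x_3$ and claw centred at $x_1$. So $A-x_1$ is a forest. It has an edge, and only $x_2$ and $x_3$ can have degree less than two in it. Hence it is a path from $x_2$ to $x_3$.

The boundaries of the faces at $x_1$ inside $B$, with $x_1$ removed, form a walk from $A_3$ to $A_2$. This walk must meet the path $x_2A_1x_3$, so one of these faces contains a vertex $u$ of that path. We have $u\ne x_2,x_3$ because $B$ has no chord. Cutting through this face from $x_1$ to $u$ divides $B$ into sides $B_2$ and $B_3$, where $B_k$ has terminals $x_1,u,x_k$. Both are peelable, by minimality. The complement $A\cup B_3$ of $B_2$ peels down to $B_3$: walk along $A-x_1$ from $x_2$, removing the edges to $x_1$ as chords and the edges of the path as legs. Thus $B_2$ and its complement are peelable.
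\end{proof}

\section{Splitting}\label{sec:split}

Graphs may now have loops and parallel edges. Let $S$ be a set of five edges of a graph $G$. We call its members \emph{marks}. Choose a mark $g$, a graph $G'\in\{G\setminus g,\,G/g\}$, and a partition of $S\setminus g$ into pairs $S_1,S_2$. Each of these thirty choices has a \emph{Dodgson polynomial}, and $S$ \emph{splits} if one of them is zero. The graph $G$ \emph{splits} if every such $S$ does.

By \cite[Proposition 23]{Brown}, the polynomial is a signed sum of distinct monomials, one for each set $T$ of unmarked edges such that $T\cup S_1$ and $T\cup S_2$ are both spanning trees of $G'$. So it is zero exactly when there is no such $T$, and this is all we need to know about it. In a disconnected graph we read ``spanning tree'' as ``maximal forest''. This convention changes nothing for connected $G$, since a set containing a loop or a bridge splits on either reading. Taking complements of trees shows that the same sets split in a plane graph and in its dual.

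\begin{definition}
A separation is \emph{bad} if it has order at most one and each part contains a mark, or if it has order at most two and each part contains at least two marks.
\end{definition}

\begin{lemma}\label{lem:bad}
The set $S$ splits if and only if $G\setminus g$ or $G/g$ has a bad separation for some mark $g$.
\end{lemma}

\begin{proof}
Fix $G'$, with edge set $E'$ and rank function $r$. For a separation $(A,B)$ of $G'$ put $\lambda=r(A)+r(B)-r(E')$.

Suppose that $(A,B)$ is bad. If its order is at most one, all spanning trees have the same number of edges in $A$, and we choose $S_1,S_2$ to meet $A$ in different numbers of edges. If its order is two, then $\lambda\le1$, and we choose $S_1\subseteq A$ and $S_2\subseteq B$. A set $T$ would then give $r(A)+r(B)\ge|T|+4=r(E')+2$. In both cases $T$ does not exist.

Conversely, suppose that $T$ does not exist for $S_1,S_2$. We claim that $\lambda\le1$ for some separation with $S_1\subseteq A$ and $S_2\subseteq B$. If some $S_k$ contains a cycle, take it as one part. Otherwise apply Edmonds' theorem \cite{Edmonds}: the largest common independent set of two matroids has size $\min(r_1(A')+r_2(B'))$, taken over all partitions $(A',B')$ of the ground set. The cycle matroids of $G'/S_1\setminus S_2$ and $G'/S_2\setminus S_1$ have no common independent set of size $r(E')-2$. So $(r(A)-2)+(r(B)-2)\le r(E')-3$ for some such $(A,B)$, as claimed.

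If the four marks are not in one block of $G'$, there is a bad separation of order at most one. Otherwise we may restrict to that block, since this does not increase $\lambda$, and separations of a block extend to $G'$ with the same order. Form a multigraph whose nodes are the components of $A$ and of $B$, with one edge for each boundary vertex. It is connected and bridgeless, and its cycle rank is $\lambda\le 1$, so it is a cycle. Each node carries at most two marks. Hence some consecutive nodes carry exactly two, and they give a bad separation.
\end{proof}

A bad separation stays bad when an unmarked edge is deleted or contracted. So splitting is minor closed. It also follows that a graph has no bad separation if its marks survive in a simple 3-connected minor.

\section{Enhanced graphs}\label{sec:enh}

\begin{definition}[\cite{BCDY}]
In an \emph{enhanced graph} $K$ each edge may be \emph{contract-proof} (c-proof), \emph{delete-proof} (d-proof), both, or neither. A set of five marks \emph{splits} if there is a bad separation in $K$, or in $K\setminus g$ for a mark $g$ that is not d-proof, or in $K/g$ for a mark $g$ that is not c-proof. A \emph{minor} of $K$ is obtained by deleting vertices, deleting or contracting edges, removing protections, and applying the following two operations.
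\begin{itemize}
\item \emph{Parallel step:} delete one of two parallel edges and make the other d-proof.
\item \emph{Series step:} contract one of the two edges at a vertex of degree two and make the other c-proof.
\end{itemize}
\end{definition}

A bad separation stays bad when we delete a mark from the part with more marks. So when nothing is protected, this definition of splitting agrees with Lemma \ref{lem:bad}. An \emph{excluded minor} is a non-split enhanced graph whose proper minors all split. The \emph{dual} of a plane enhanced graph has the two kinds of protection exchanged.

\begin{lemma}\label{lem:subst}
Let $S$ be non-split in $K$. Let $A$ be a set of edges that contains at most one mark and meets the other edges only in $u$ and $v$. Replace $A$ by one edge $a=uv$. If $A$ contains a mark $g$, then mark $a$ and protect it as follows: it is d-proof if $g$ is d-proof or $A\setminus g$ contains a $u$--$v$ path, and it is c-proof if $g$ is c-proof or $g$ does not join $u$ to $v$. Then the new set of marks does not split.
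\end{lemma}

\begin{proof}
Suppose that a bad separation shows that it splits. If $a$ was neither deleted nor contracted, put $A$ back in place of $a$. If $a$ was deleted, then $g$ may be deleted, and each component of $A\setminus g$ contains at most one of $u,v$. If $a$ was contracted, then $g=uv$ may be contracted, after which $A\setminus g$ is attached at a single vertex. In each case the separation extends without increasing its order, so $S$ splits.
\end{proof}

\begin{lemma}\label{lem:3conn}
Every excluded minor is simple and 3-connected.
\end{lemma}

\begin{proof}
The marks of a non-split set lie in one block, and they do not split in that block. So an excluded minor $K$ is 2-connected and loopless. If the lemma fails, $K$ has a separation with boundary $\{u,v\}$ and at least two edges in each part. One part $A$ contains at most one mark. It suffices to show that the graph given by Lemma \ref{lem:subst} is a minor of $K$.

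By 2-connectivity $A$ contains a $u$--$v$ path $Q$, which we may take to pass through the mark $g$ if there is one. If there is none, contract $Q$ to one edge. Otherwise keep $g$, and keep a second edge of $Q$ if $g$ does not join $u$ to $v$. If $A\setminus g$ contains a $u$--$v$ path, then that path has a subpath $Q'$ meeting $Q$ only in its ends, which lie on opposite sides of $g$. In that case keep one edge of $Q'$ as well. Contract the other edges of $Q$ and $Q'$, and delete the rest of $A$. At most one series step and one parallel step now turn $g$ into $a$.
\end{proof}

An \emph{expansion} of $K$ is an ordinary graph obtained by replacing each protected edge with a \emph{gadget} between the same ends. A d-proof edge becomes two parallel edges, and a c-proof edge becomes two edges in series. An edge with both protections becomes either a parallel pair in series with a third edge (in either order) or a series pair in parallel with a third edge. In each gadget we let one edge of the pair \emph{represent} the original edge. Expansions are called associated graphs in \cite{BCDY}.

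The number of edges of an expansion is the \emph{weight} of $K$. It equals the number of edges of $K$ plus the number of protections. No minor operation increases the weight, and a proper minor of a simple 3-connected enhanced graph has smaller weight, because the first operation cannot be a series or parallel step.

\begin{lemma}\label{lem:exp}
Let $G$ be an expansion of $K$.
\begin{enumerate}
\item A set of five edges splits in $K$ if and only if its representatives split in $G$. Moreover, $K$ splits if and only if $G$ does.
\item Every minor of $K$ has an expansion that is an ordinary minor of $G$.
\item If $K$ is simple and 3-connected, then $K$ is an excluded minor if and only if $G$ is a minor-minimal non-split graph.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A non-split set in $G$ has at most one edge in each gadget, and Lemma \ref{lem:subst} turns it into a non-split set in $K$. Conversely, let $S$ be non-split in $K$, and let $g'$ represent $g\in S$. The graph $G\setminus g'$ has a minor that retains the other four marks and is the underlying graph of $K$ if $g$ is d-proof, and of $K\setminus g$ if it is not. That minor has no bad separation, so neither has $G\setminus g'$. The same argument applies to contraction.

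(2) Each minor operation can be carried out on the gadgets. For a parallel or series step, first reduce the gadget of the disappearing edge to a single edge.

(3) If $K$ has a proper non-split minor, then that minor has smaller weight, so $G$ has a proper non-split minor by (1) and (2). Conversely, delete or contract one edge of $G$. Apart from a block with at most two edges, the result is an expansion of the graph obtained from $K$ by deleting or contracting the corresponding edge, or by removing protection from it. So the result splits if $K$ is an excluded minor.
\end{proof}

By (1) and (2), splitting is minor closed for enhanced graphs too. The dual of an expansion is an expansion of the dual. So for a simple 3-connected plane enhanced graph $K$, the same sets split in $K$ and in $K^*$, and \emph{$K$ is an excluded minor if and only if $K^*$ is}.

We close this section with the three ways in which protections will be forced. A \emph{triad} is the set of edges at a vertex of degree three. Let $Q$ be a path whose inner vertices have degree three and are adjacent to a vertex $h\notin Q$. The edges of $Q$ are \emph{rims} and the edges from $h$ to $Q$ are \emph{spokes}. Listed in order along $Q$, they form a \emph{fan} with \emph{hub} $h$. A \emph{run} is a set of consecutive edges in this list.

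Next let $q_0\dots q_k$ be a path avoiding two vertices $x$ and $y$. Its edges are \emph{spine edges}, and the edges joining it to $x$ or $y$ are \emph{$x$-ribs} or \emph{$y$-ribs}. We list these edges in order along the path: the ribs at $q_0$, then $q_0q_1$, then the ribs at $q_1$, and so on. Two ribs at the same vertex are \emph{tied}, and may be listed in either order.

\begin{lemma}\label{lem:force}
Let $S$ be non-split in a simple 3-connected enhanced graph.
\begin{enumerate}
\item The edges of a marked triangle are c-proof, and the edges of a marked triad are d-proof.
\item If a run of a fan contains exactly three marks, and its first or last edge $g$ is a mark, then $g$ is c-proof if it is a spoke and d-proof if it is a rim.
\item Suppose that $xy$ is a mark, and that $q_1,\dots,q_k$ are incident only with spine edges and ribs. Suppose that the list of spine edges and ribs contains at least two marks, and let $m$ be the last but one. Then $xy$ is c-proof, and $m$ is c-proof if it is a rib and d-proof if it is a spine edge.
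\end{enumerate}
\end{lemma}

\begin{proof}
In each case we name a set that contains exactly two marks, and has at most two boundary vertices once the mark in question is contracted or deleted. In (1) and (2), take the rest of the triangle, triad or run. In (3), for $xy$ take $m$ and the edges after it, and for $m$ take $xy$ and the edges after $m$.
\end{proof}

\section{Excluded minors}\label{sec:list}

The family $\F$ consists of the five graphs of $\F_0$ with no protections, thirteen wheels, and twenty-one graphs that are double fans or their duals. In this section we define them, check that they do not split, and compare them with each other.

\subsection{Wheels}

The $2n$ edges of the wheel $W_n$ have a cyclic order in which spokes and rims alternate.

\begin{lemma}\label{lem:wheeltest}
Five marks in $W_3=K_4$ do not split if and only if each has both protections. For $n\ge4$, five marks in $W_n$ do not split if and only if
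\begin{itemize}
\item[\textup{(W)}] marked spokes are c-proof, marked rims are d-proof, and the middle one of any three consecutive marked edges has both protections.
\end{itemize}
\end{lemma}

\begin{proof}
Necessity follows from Lemma \ref{lem:force}(1,2), since in $K_4$ every edge is a spoke for one choice of hub and a rim for another. Sufficiency is immediate for $K_4$. For $n\ge4$, deleting a spoke or contracting a rim gives $W_{n-1}$ with one edge subdivided or doubled. This creates a bad separation only if both neighbours of the removed edge in the cyclic order are marks.
\end{proof}

The wheels in $\F$ are the following.
\begin{itemize}
\item $K_4(1)$, which is $K_4$ with five doubly protected edges. It has weight 16.
\item $W_4$ with any five edges marked and exactly the protections required by (W). The three unmarked edges cut the marks into runs of lengths $(2,2,1)$, $(3,1,1)$, $(3,2,0)$, $(4,1,0)$ or $(5,0,0)$, and each pattern occurs in two dual forms. This gives ten graphs, with weights from 13 to 16.
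\item $W_5(1)$, which is $W_5$ with five c-proof spokes, and its dual $W_5(2)$. They have weight 15.
\end{itemize}

\begin{lemma}\label{lem:wheel}
Every non-split enhanced wheel has a minor in $\F$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:wheeltest} and induction, it suffices to treat $W_n$ with $n\ge5$, and to find either a member of $\F$ or a minor $W_{n-1}$ satisfying (W). The five gaps between successive marks have total length $2n-5\ge5$. If all have length one, we have $W_5(1)$ or $W_5(2)$ as a minor. Removing two consecutive unmarked edges, by contracting the rim and deleting the spoke, gives $W_{n-1}$. If we do this in a gap of length at least three, then (W) is preserved.

So assume that the longest gap has length two. Some gap of length two is next to a nonempty gap: if one such gap lies between two empty gaps, then the remaining two gaps are adjacent and have total length at least three. Closing this gap of length two creates at most one new triple of consecutive marks, and its middle edge $g$ borders the gap. We close the gap so as to give $g$ its second protection. If $g$ is a spoke, contract the adjacent rim of the gap and make a parallel step. If $g$ is a rim, delete the adjacent spoke of the gap and make a series step.
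\end{proof}

\subsection{Double fans}

A simple 3-connected graph $G$ is a \emph{double fan} with \emph{apexes} $x,y$ if $G-\{x,y\}$ is a path $p_1\dots p_n$, called the \emph{spine}. Every $p_i$ has a rib, and $p_1$ and $p_n$ have both. The ribs at $p_1$ and $p_n$ are \emph{end ribs}, and the others are \emph{inner}.

We describe a double fan by a word. The $i$th bracket lists the apexes adjacent to $p_i$, the dashes are the spine edges, and the superscripts record protections. For example, in $[xy]-[x^cy]\dspine[xy^d]$ the rib $xp_2$ is c-proof, and $p_2p_3$ and $yp_3$ are d-proof. Reversing the word, or exchanging $x$ and $y$, gives an isomorphic graph.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l|l|c|l}
Name & Word & Edge $xy$ & Weight & Unprotected marks\\ \hline
$K_5^-(1)$ & $[xy]-[xy]\dspine[x^dy^d]$ & unprotected & 12 & $xp_1,\ yp_1$\\
$K_5^-(2)$ & $[xy]-[x^cy^c]-[xy]$ & c-proof & 12 & $p_1p_2,\ p_2p_3$\\
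$K_5^-(3)$ & $[xy]\dspine[xy]\dspine[xy]$ & c-proof & 12 & $xp_1,\ xp_3$\\
$K_5^-(4)$ & $[xy]-[x^cy]\dspine[xy^d]$ & c-proof & 13 & $p_1p_2$\\
$K_5^-(5)$ & $[x^cy^c]-[xy]\dspine[xy]$ & c-proof & 13 & $xp_3$\\
$K_5^-(6)$ & $[x^cy^c]-[xy]-[x^cy^c]$ & c-proof & 14 & none\\
$K_5^-(7)$ & $[xy]-[x^cy]-[x^cy^{cd}]$ & c-proof & 14 & $p_1p_2$\\ \hline
$P^+(1)$ & $[xy^d]-[x^c]-[y]-[xy]$ & unprotected & 12 & $p_1p_2,\ yp_3,\ p_3p_4$\\
$P^+(3)$ & $[xy]-[x^c]-[y]\dspine[xy]$ & c-proof & 13 & $xp_1,\ xp_4$\\
$P^+(5)$ & $[x^cy^c]-[x]-[y^c]-[xy]$ & c-proof & 14 & $p_3p_4$\\ \hline
$D(1)$ & $[xy]-[xy]\dspine[xy]-[xy]$ & absent & 12 & the four end ribs
\end{tabular}
\caption{Double fans in $\F$, named as in \cite{BCDY}. The protected edges together with those in the last column form a non-split set.}
\label{tab}
\end{table}

The remaining members of $\F$ are the eleven graphs in Table \ref{tab} and their duals. The dual of $K_5^-$ is the prism. The graph $P^+$ is the union of the two fans
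\begin{equation}\label{fans}
p_3p_2,\ xp_2,\ p_2p_1,\ xp_1,\ p_1y,\ xy
\qquad\text{and}\qquad
p_2p_3,\ yp_3,\ p_3p_4,\ yp_4,\ p_4x,\ xy,
\end{equation}
each of which begins with a rim. It is self-dual, and duality reverses the fans. So $P^+(1)$ is self-dual, and no other row is. Hence $|\F|=5+13+21=39$, and the planar members of $\F$ are closed under duality.

\begin{lemma}\label{lem:nonsplit}
No member of $\F$ splits.
\end{lemma}

\begin{proof}
The wheels are covered by Lemma \ref{lem:wheeltest}, and $C$ and the duals of the rows are covered by duality. All the graphs are simple and 3-connected, so we need only test the permitted deletions and contractions of marks.

In $K_5$ mark a 5-cycle. In $K_{3,3}$, $O$ and $H$ mark five edges of a 6-cycle, using the defining one for $O$ and $H$. Deleting or contracting a mark leaves a simple 3-connected graph with some edges subdivided or doubled, and no such pair of edges contains two marks.

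In $D(1)$, contracting $p_2p_3$ or an end rib leaves $W_4$ or $K_5^-$ with some unmarked edges doubled. Deleting an end rib leaves $W_4$ with one edge replaced by a triangle that contains only one mark.

In $K_5^-$, deleting an edge of the triangle $xyp_2$ leaves $W_4$, and in every row the marks on this triangle are c-proof. Any other edge $g$ has an end $w$ of degree three. Contracting $g$ leaves $K_4$ with two edges doubled, and gives a bad separation only if $g$ is in a marked triangle. Deleting $g$ leaves $K_4$ with one edge replaced by the triangle at $w$ that avoids $g$, and gives a bad separation only if this triangle contains two marks. In each row the corresponding protection is present whenever one of these events occurs.

In $P^+$, suppose that contracting or deleting a mark $g$ gives a bad separation, and add $g$ to the smaller part. We obtain a set $Y$ with three marks, at most five edges and three boundary vertices. The edge $g$ joins two of these vertices if it was contracted, and is the only edge of $Y$ at one of them if it was deleted. Since $P^+$ has six vertices, every 3-vertex cut isolates a vertex of degree three, and it follows that $Y$ is a run in one of the fans \eqref{fans}. So the only protections needed are those that Lemma \ref{lem:force}(1,2) demands for these two fans. The marks occupy positions
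\[
(2,3,5;\ 2,3),\qquad (2,4,6;\ 3,5,6),\qquad (4,5,6;\ 2,3,6)
\]
of the two fans in $P^+(1)$, $P^+(3)$ and $P^+(5)$ respectively, and those protections are present.
\end{proof}

\subsection{Minimality}

\begin{lemma}\label{lem:antichain}
Let $K$ be a member of $\F_0$, a wheel in $\F$ other than $W_5(2)$, or a row of Table \ref{tab}. Then no $K'\in\F$ is a proper minor of $K$.
\end{lemma}

\begin{proof}
Suppose otherwise, so that $K'$ has smaller weight than $K$. The graphs $K_5$ and $K_{3,3}$ are incomparable and are not minors of planar graphs, and all other weights lie between 12 and 16. So $K$ has weight at least 13 and hence at most ten edges, while $K'\ne K_4(1)$ has at least eight edges. A series or parallel step is possible only after an edge has been removed. Thus $K'$ inherits all its protections from $K$ if it has at most one edge fewer, and all but at most one if it has two edges fewer.

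Suppose first that $K'$ is based on $W_4$. Then it has five protected edges, including a d-proof rim. If $K$ is based on $W_4$, it has the same five protected edges, so $K=K'$. No row based on $K_5^-$ has five protected edges of which one is d-proof, and $P^+(3)$ has only three protected edges. This leaves $P^+(5)$ and $W_5(1)$, which have no d-proof edge. Then $K'$ has only one marked rim, so it has weight 14, which rules out $P^+(5)$. In $W_5$, contracting a spoke destroys all $W_4$ minors, and contracting a rim makes only spokes parallel. So no d-proof rim can arise from $W_5(1)$.

Now suppose that $K'$ has nine or ten edges, so that all its protections are inherited. The table shows that no row based on $K_5^-$ arises from another by removing protections, even after permuting $x,y,p_2$ or exchanging $p_1$ and $p_3$. The wheel $W_5$ has no simple 3-connected minor with nine edges, and $W_5(2)$ has the same weight as $W_5(1)$. The only simple 3-connected minors of $P^+$ with nine edges are the prism $P^+\setminus xy$ and $K_5^-=P^+/p_2p_3$.

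If $K=P^+(3)$, then $K'$ has weight 12. It is not $P^+(1)$, whose d-proof edge has an end of degree four. The minor $K\setminus xy$ has weight 11, and $K/p_2p_3$ has two c-proof edges and one d-proof edge, unlike the first three rows.

If $K=P^+(5)$, then $K'$ has no d-proof edge and has weight at most 13. So it is $K_5^-(2)$ or the dual of $K_5^-(1)$. Both have a c-proof triangle. The only c-proof triangle of $K$ is $xyp_1$. It is destroyed in $K\setminus xy$, and in $K/p_2p_3$ it contains a vertex of degree three, unlike the triangle of $K_5^-(2)$.
\end{proof}

\section{The full characterization}\label{sec:full}

We now show that every excluded minor belongs to $\F$.

\subsection{Proof setup}

Suppose that $G$ is an excluded minor outside $\F$, and fix a non-split set of marks. By Lemma \ref{lem:nonsplit} and minimality, $G$ has no minor in $\F$. By Lemma \ref{lem:3conn} it is simple and 3-connected, and by Wagner's theorem it is planar. Its dual $G^*$ is also an excluded minor outside $\F$, with the same non-split set. So each statement below applies to $G^*$ as well as to $G$.

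\begin{lemma}\label{lem:three}
Let $X$ and $Y$ be complementary sides of $G$ with terminals $x,y,z$. None of the following occurs.
\begin{enumerate}
\item[\textup{(a)}] The edge $xy$ is c-proof, and both $X$ and $Y$ contain a cycle avoiding $x$ and $y$.
\item[\textup{(b)}] $Y$ has a c-proof chord $xy$ and a d-proof leg at $z$, while $X$ has a chord and a cycle avoiding $x$ and $y$.
\item[\textup{(c)}] $Y$ reduces to a c-proof triangle on $x,y,z$, while $X$ has a cycle avoiding $x$, $y$ and $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:side}(2), a side with a cycle avoiding $x$ and $y$ reduces to a triangle $zab$ together with edges $xa$ and $yb$. In (a), two copies of this and the edge $xy$ form the dual of $D(1)$. In (b), we may assume that the chord of $X$ is $xz$. Contract the interior of $Y$ to a vertex $w$. We obtain $P^+(1)$, with apexes $x,z$ and spine $w,y,b,a$. In (c), we obtain a prism with a c-proof triangle, which is the dual of $K_5^-(1)$.
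\end{proof}

Note also that $K_5^-(2)$ consists of a c-proof triangle and two claws on its vertices.

\subsection{Finding a double fan}

\begin{lemma}\label{lem:tail}
Let $e=xy$ be a mark such that $G-\{x,y\}$ is not a path. Let $R$ be a side with terminals $x,y,z$ such that $e\notin R$, the graph $R-\{x,y\}$ has no cycle, and $R$ contains at least two marks. Then $R$ contains exactly two marks, and one of them, $m$, satisfies one of the following.
\begin{enumerate}
\item[\textup{(i)}] $m$ is a d-proof leg of $R$ at $z$.
\item[\textup{(ii)}] $m$ is a c-proof edge from $z$ to $x$ or $y$, and $R+e$ reduces to a c-proof triangle on $x,y,z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:side}(3), the graph $R-\{x,y\}$ is a path $q_0\dots q_k$ with $q_0=z$. The complement of $R$ contains a cycle $Z$ avoiding $x$ and $y$, since otherwise the same lemma would make $G-\{x,y\}$ a path. List the edges of $R$ along the path, and let $m$ be the last mark but one. Lemma \ref{lem:force}(3) applies to $e$ and $m$. Let $Y$ consist of $e$, $m$ and the edges after $m$. It is a side, being obtained from $R+e$ by removing chords and legs.

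Suppose that $m$ is a spine edge $q_iq_{i+1}$. Then $Y$ has the c-proof chord $e$ and the opposite d-proof leg $m$. If any edge of $R$ precedes $m$, then there is a rib at $q_i$. This rib is a chord of the complement of $Y$, contrary to Lemma \ref{lem:three}(b). So $m$ is the first edge of $R$, and (i) holds.

Suppose that $m$ is a rib, say $xq_i$. If $i<k$, then the path $q_i\dots q_ky$ reduces to a c-proof edge. If $i=k$, then the last mark is $yq_k$, which lies in a marked triangle and is c-proof. Either way $Y$ reduces to a c-proof triangle on $x,y,q_i$. By Lemma \ref{lem:three}(c) the cycle $Z$ contains $q_i$, so $i=0$, and (ii) holds. A third mark in $R$ could only be $yz$, listed before $m$. In that case $xyz$ is a marked triangle, and both $R$ and its complement have interior vertices. This gives $K_5^-(2)$, a contradiction.
\end{proof}

\begin{prop}\label{prop:find}
In $G$ or in $G^*$, there is a mark such that deleting its two ends leaves a path.
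\end{prop}

\begin{proof}
Suppose not. Order the edges as in Lemma \ref{lem:order}, let $e$ be the third mark, and let $L$ and $R$ be the sets of edges before and after $e$. Then $e$ is a chord or a leg of $L+e$. By duality we may assume that it is a chord $xy$, so that $L$ and $R$ both have terminals $x,y,z$. The separation $(L,R)$ of $G/e$ is bad, so $e$ is c-proof. By Lemma \ref{lem:three}(a), after reversing the order if necessary, $R-\{x,y\}$ has no cycle. Then $L-\{x,y\}$ has one, by Lemma \ref{lem:side}(3).

Let $m\in R$ be the mark given by Lemma \ref{lem:tail}. It joins two terminals of $L+e$, in $G^*$ in case (i) and in $G$ in case (ii). We now apply Lemma \ref{lem:tail} a second time, in that graph, to the mark $m$ and the side $L+e$. As this side has \emph{three} marks, we conclude that in that graph
\begin{equation}\label{star}
\text{$L+e$ contains a cycle avoiding both ends of $m$.}
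\end{equation}

\startingcases
\begin{case} $m$ is a d-proof leg of $R$ at $z$. \end{case}

The side $R+e$ has the c-proof chord $e$ and the opposite d-proof leg $m$. By Lemma \ref{lem:three}(b), $L$ has no chord. So the last edge of $L$ is a leg, and in $G^*$ it is a chord of $L$. In $G^*$ the side $R+e$ has the c-proof chord $m$ and the opposite d-proof leg $e$. Now Lemma \ref{lem:three}(b), applied to $G^*$, shows that $L$ has no cycle avoiding the ends of $m$. Since $e$ is a pendant edge of $L+e$ in $G^*$, this contradicts \eqref{star}.

\begin{case} $m=xz$ is c-proof, and $R+e$ reduces to a c-proof triangle. \end{case}

By Lemma \ref{lem:three}(c), the interior of $L$ has no cycle. But $L-\{x,y\}$ has a cycle, and so has $L-\{x,z\}$, by \eqref{star}. Hence $z$ and $y$ each have at least two neighbours in the interior of $L$. The only possible chord of $L$ is $yz$, so one of the last two edges of $L$ is removed as a leg when we peel $L$. Thus some terminal has only one neighbour in the interior, and this terminal must be $x$.

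It follows that $L-\{y,z\}$ has no cycle. So it is a path from $x$ to a vertex $t$ adjacent to $y$ and $z$. The interior vertices other than $t$ form a path that is adjacent to all of $x,y,z$. Therefore $L$ reduces to a claw together with a c-proof edge $yz$, which comes from the path $ytz$. If $R$ has an interior vertex, it supplies a second claw, and with $e$ and $m$ we obtain $K_5^-(2)$. Otherwise $R=\{xz,yz\}$. Then $yz$ is a mark and $G-\{y,z\}=L-\{y,z\}$ is a path, contrary to our assumption.
\end{proof}

\subsection{Reading along the double fan}

\begin{prop}\label{prop:read}
There is no mark $xy$ such that $G-\{x,y\}$ is a path.
\end{prop}

\begin{proof}
Suppose that $e=xy$ is such a mark, so that $G$ is a double fan with spine $p_1\dots p_n$. By Lemma \ref{lem:wheel}, $G$ is not a wheel. Let $m_1,m_2,m_3,m_4$ be the other marks, in order along the spine. By Lemma \ref{lem:force}(3), the edge $e$ is c-proof, and each of $m_2,m_3$ is c-proof if it is a rib and d-proof if it is a spine edge. If $m_2$ is an end rib, then $m_1$ and $m_2$ are the two ribs at $p_1$. They form a marked triangle with $e$, so both are c-proof. The same holds at the other end.

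We shall find a member of $\F$ by contracting spine edges, which merges brackets, and by deleting ribs. At a vertex $p_a$ with $a>1$ we may also use up the part of the spine before $p_a$, in one of two ways.
\begin{itemize}
\item[$(\alpha)$] Contract $p_1\dots p_a$ to one vertex. This vertex has both ribs, and any rib already at $p_a$ becomes d-proof.
\item[$(\beta)$] Keep only the path from $p_a$ through $p_1$ to one chosen apex. This gives a c-proof rib from $p_a$ to that apex, which has both protections if such a rib was already there.
\end{itemize}
The same moves are available from the other end.

Let $M$ consist of $m_2$, $m_3$ and the edges strictly between them. A rib tied with $m_2$ or $m_3$ does not count as lying between them.

\startingcases
\begin{case} $M$ contains an inner $x$-rib and an inner $y$-rib. \end{case}

Up to symmetry, the following table lists all possibilities. Any kind of inner rib not supplied by $m_2$ or $m_3$ is found strictly between them. Each minor is obtained by merging brackets and deleting ribs, with one use of $(\beta)$ where indicated.
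\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l|ll}
$m_2$ & $m_3$ & Minor & \\ \hline
spine edge & spine edge & $[xy]\dspine[xy]\dspine[xy]$ & $K_5^-(3)$\\
inner $x$-rib & spine edge & $[xy]-[x^c]-[y]\dspine[xy]$ & $P^+(3)$\\
end rib & spine edge & $[x^cy^c]-[xy]\dspine[xy]$ & $K_5^-(5)$\\
inner $x$-rib & inner $y$-rib & $[xy]-[x^cy^c]-[xy]$ & $K_5^-(2)$\\
inner $y$-rib & inner $y$-rib & $[x^cy^c]-[x]-[y^c]-[xy]$ & $P^+(5)$, by $(\beta)$ at $m_2$\\
end rib & inner $y$-rib & $[x^cy^c]-[x]-[y^c]-[xy]$ & $P^+(5)$\\
end rib & end rib & $[x^cy^c]-[xy]-[x^cy^c]$ & $K_5^-(6)$
\end{tabular}
\end{center}

From now on we may assume that $M$ has no inner $y$-rib. If $m_2$ or $m_3$ is an end rib, break the tie so that it is the $x$-rib. Then $M$ has no $y$-rib at all. Let $p_i$ be the last vertex with a $y$-rib before or tied with $m_2$, and let $p_j$ be the first vertex with a $y$-rib after or tied with $m_3$. Then $i<j$, and each vertex strictly between $p_i$ and $p_j$ has only an $x$-rib. Since $G$ is not a wheel, $(i,j)\ne(1,n)$. By symmetry assume that $i>1$.

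\begin{case} $j<n$. \end{case}

Contract the part of the spine from $p_i$ up to $m_2$, and the part from $m_3$ up to $p_j$, keeping $m_2$ and $m_3$ themselves. If both are spine edges, then there is an $x$-rib between them, and $(\beta)$ at both ends gives $[x^cy]\dspine[x]\dspine[x^cy]$. Together with $e$, this is a $W_4$ satisfying (W). Otherwise we may assume by symmetry that $m_2$ is a rib. If $m_3$ is a spine edge, then $(\alpha)$ at $p_j$ gives $[xy]-[x^cy]\dspine[xy^d]$, which is $K_5^-(4)$. If $m_3$ is a rib, then $(\beta)$ at $p_j$ gives $[xy]-[x^cy]-[x^cy^{cd}]$, which is $K_5^-(7)$.

\medskip

In the remaining cases $j=n$. The path $Q=p_i\dots p_ny$ then carries a fan with hub $x$, which contains $m_2,m_3,m_4,e$ in this order. By Lemma \ref{lem:force}(2), $m_4$ is protected too. So among these four marks, the spokes are c-proof and the rims are d-proof.

\begin{case} $j=n$ and $m_2$ is a spoke. \end{case}

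Contract $Q$ from $p_i$ up to $m_2$, and contract $p_1\dots p_{i-1}$, so that the word begins $[xy]-[x^cy]$.

If $m_3$ and $m_4$ are both rims, then there is a spoke between them. Contracting the other edges of $Q$ gives $K_5^-(4)$.

Suppose that exactly one of them is a rim. Consider the part of $Q$ that contains this rim and joins the nearest marked spokes on either side. It reduces to an edge with both protections, because either it has length at least two or it completes a marked triangle. Reduce the remainder of $Q$ to one edge. If the rim is $m_4$, we obtain $K_5^-(7)$. If it is $m_3$, we obtain the same graph with the names $y$ and $p_2$ exchanged.

If both are spokes, use $(\beta)$ to give $yp_i$ both protections. With the four c-proof spokes $e,m_2,m_3,m_4$, this yields a $W_4$ satisfying (W).

\begin{case} $j=n$ and $m_2$ is a rim. \end{case}

Using up the spine before $p_i$ gives a wheel with hub $x$ and rim cycle $yp_i\dots p_n$. We keep the marks $m_2,m_3,m_4,e$ and replace $m_1$ by a new mark. There are two choices: the rim $yp_i$, made d-proof by $(\alpha)$, or the spoke $xp_i$, made c-proof by $(\beta)$. Any three consecutive old marks form a triangle or triad of $G$, so they already have the protection required by (W). The new mark $yp_i$ lies among three consecutive marks only if $m_4=p_ny$. The new mark $xp_i$ does so only if $m_2=p_ip_{i+1}$ and $m_3=xp_{i+1}$. Unless all three of these equalities hold, the wheel has at least four spokes and one of the two choices satisfies (W), which contradicts Lemma \ref{lem:wheel}.

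So all three hold. If $n>i+1$, then $G$ has the minor $[xy]-[y]-[x^c]-[xy^d]$, which is $P^+(1)$. If $n=i+1$, then $m_2,m_3,m_4$ form the triad at $p_n$, so all three are d-proof. Since $G$ is not a wheel with hub $y$, it has an inner $x$-rib, as well as the inner $y$-rib at $p_i$. Merging the inner brackets gives $[xy]-[xy]\dspine[x^dy^d]$, which is $K_5^-(1)$.

\medskip

In every case $G$ has a minor in $\F$, a contradiction.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:read} applies to both $G$ and $G^*$, so it contradicts Proposition \ref{prop:find}. Hence every excluded minor is in $\F$.

Conversely, let $K$ be one of the graphs in Lemma \ref{lem:antichain}. It does not split, by Lemma \ref{lem:nonsplit}, so it has an excluded minor as a minor. That minor lies in $\F$, and hence equals $K$. The other members of $\F$ are duals of such graphs, so they are excluded minors as well.

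By Lemma \ref{lem:exp}(3), every expansion of a member of $\F$ is a minor-minimal non-split graph. Finally, let $G$ be any minor-minimal non-split graph. As an enhanced graph it has a minor $K\in\F$. By Lemma \ref{lem:exp}(1,2), some expansion of $K$ is a non-split ordinary minor of $G$, and so it equals $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:width}]
A split graph has no minor in $\F_0$, by Lemma \ref{lem:nonsplit}. A simple 3-connected graph with no minor in $\F_0$ has width at most 3, by Wagner's theorem and Lemma \ref{lem:order}. Now take an ordering of width at most 3 and any five marks. Let $e$ be the third mark, and let $L$ and $R$ be the sets of edges before and after it. If $L$ and $R$ share at most two vertices, then $(L,R)$ is bad in $G\setminus e$. Otherwise they share exactly three, and these include both ends of $e$, because $L$ and $L+e$ each have at most three boundary vertices. Then $(L,R)$ is bad in $G/e$. So the graph splits.
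\end{proof}

\end{document}
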